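# Smooth lattice polytopes with codegree at least (n+2)/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the smooth $n$-dimensional lattice polytopes of codegree at least $\frac{n+2}{3}$, in terms of Cayley structures and relations among their facets. The classification of Araujo and Monsôres covers codegree at least $\frac{n+1}{2}$ and assumes $\mathbb Q$-normality. In that range we obtain an explicit list without this assumption. The main step is a non-vanishing theorem: on a smooth polarized toric variety $(X,L)$ of dimension $n\le 3t+1$, the divisor $K_X+tL$ has a section as soon as it is pseudo-effective. This fails in dimension $3t+2$ for every $t\ge3$.

## 1. Introduction

A full dimensional lattice polytope $P\subset\mathbb R^n$ determines a polarized toric variety $(X,L)$, and the interior lattice points of $tP$ give a basis of $H^0(X,K_X+tL)$. Describing the polytopes whose first multiples have no interior lattice points is therefore a problem in Adjunction Theory as well as in combinatorics. We treat it for *smooth* polytopes: those for which the primitive inner normals of the facets through each vertex form a basis of $\mathbb Z^n$.

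### 1.1 Polytopes with large codegree

The *codegree* $\operatorname{codeg}(P)$ is the least positive integer $t$ such that $tP$ has an interior lattice point. Let $d_i$ be the affine function measuring lattice distance from the facet $F_i$, and put $P^{(\lambda)}=\{x \mid d_i(x)\ge\lambda \text{ for all } i\}$. The *$\mathbb Q$-codegree* is
$$\operatorname{codeg}_{\mathbb Q}(P)=\min\{t>0\mid P^{(1/t)}\neq\varnothing\}\ \le\ \operatorname{codeg}(P).$$
One calls $P$ *$\mathbb Q$-normal* if every full dimensional $P^{(\lambda)}$, $\lambda\geq 0$, has the same normal fan as $P$.

Let $P_0,\dots,P_k\subset\mathbb R^m$, $m\ge0$, be full dimensional lattice polytopes with a common normal fan, and let $s$ be a positive integer. Following [DDP09], we write
$$\operatorname{Cayley}^s(P_0,\dots,P_k)=\operatorname{Conv}\big(P_0\times\{0\},P_1\times\{se_1\},\dots,P_k\times\{se_k\}\big)\subset\mathbb R^m\times\mathbb R^k,$$
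where $e_1,\dots,e_k$ is the standard basis. The unimodular $k$-simplex is denoted by $\Delta_k$.

Batyrev and Nill [BN07] asked whether large codegree forces a Cayley structure. Haase, Nill and Payne [HNP09] showed that it does. Recently Hofscheier and Kurylenko [HK26] proved that $\operatorname{codeg}(P)\ge\frac{n+3}2$ implies lattice width one. The smooth polytopes in this range were classified in [DDP09] and [DN10]. That classification was extended as follows.

**Theorem** ([Mon13], [AM16]). *A smooth $\mathbb Q$-normal polytope of dimension $n\ge2$ has codegree at least $\frac{n+1}2$ exactly when it is isomorphic to $2\Delta_n$, to $3\Delta_3$, to some $\operatorname{Cayley}^1(P_0,\dots,P_k)$ with $k\ge\frac{n-1}2$, or, for odd $n$, to $\operatorname{Cayley}^2$ of $n$ segments whose lengths have equal parity.*

An example in the same works shows that this list is incomplete without $\mathbb Q$-normality. Two further cases are known. Ogata [Og07] classified smooth $3$-polytopes of codegree at least $2$, and Lorenz and Nill [LN15] classified smooth *Gorenstein* polytopes of codegree greater than $\frac{n+3}3$.

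We treat all smooth polytopes of codegree at least $\frac{n+2}3$. The statement uses the polytope form of the minimal relations of [Mon13, Chapter 5].

**Definition.** A *minimal relation* of $P$ is an identity $\gamma_0d_0+\dots+\gamma_kd_k=s$, with positive constants $\gamma_i$ and $s$, among $k+1$ distinct facets whose normals span a space of dimension $k$.

**Theorem 1.1.** *Let $P$ be a smooth $n$-dimensional lattice polytope and let $t$ be a positive integer with $n\le3t+1$. Then $\operatorname{codeg}(P)>t$ if and only if one of the following holds.*

- *(i) $P\simeq\operatorname{Cayley}^1(P_0,\dots,P_k)$ with $k\ge t$.*
- *(ii) $P\simeq\operatorname{Cayley}^1(P_0,\dots,P_k)$ with $1\le k<t$ and $P_j=\operatorname{Cayley}^{s_j}(P_{j0},\dots,P_{jm})$, where $1=s_0\le\dots\le s_k$, $\ s_k\ge3$, and*
$$m\ \ge\ s_0+\dots+s_k+(t-k-1)s_k .$$
- *(iii) $P$ has a minimal relation $d_0+\dots+d_k=s$ with $s\in\{2,3\}$ and $k\ge st$.*
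- *(iv) $n=3t+1$, and $P$ has a minimal relation $2(d_1+\dots+d_l)+d_{l+1}+\dots+d_{n+1}=s$ with $s\in\{4,5\}$ and $l=(s-3)t-1$.*

For $n\ge2$, the choice $t=\lceil\frac{n-1}3\rceil$ gives the polytopes with $\operatorname{codeg}(P)\ge\frac{n+2}3$. Section 4.2 describes the shape of the polytopes in (iii) when $s=2$ or $k=n$. This covers every case with $n\le 3t$. The additional cases with $n=3t+1$ are described only by their relations.

In the range of the earlier theorem the list is completely explicit. To state it, realize $s\Delta_k$ as $\{x\in\mathbb R^{k+1}_{\ge0}\mid x_0+\dots+x_k=s\}$, and write $x_A=\sum_{i\in A}x_i$ and $a^+=\max(a,0)$. Below, $A$ and $B$ are proper, possibly empty, sets of indices, and $\ell$ is an affine function with integer values at lattice points.

**Corollary 1.2.** *A smooth lattice polytope $P$ of dimension $n\ge2$ has $\operatorname{codeg}(P)\ge\frac{n+1}2$ if and only if it is isomorphic to one of the following:*

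- *(a) $\operatorname{Cayley}^1(P_0,\dots,P_k)$ with $k\ge\frac{n-1}2$;*
- *(b) $\{x\in2\Delta_n\mid x_A\le1\}$;*

*or, when $n$ is odd,*

- *(c) $\{(x,z)\in2\Delta_{n-1}\times\mathbb R\mid (x_A-1)^+\le z\le\ell(x)-(x_B-1)^+\}$, where the lower bound is strictly less than the upper bound on $2\Delta_{n-1}$;*
- *(d) $\{(x,z)\in2\Delta_{n-1}\times\mathbb R\mid x_A\le1,\ 0\le z\le\ell(x)\}$, where $\ell>0$ on $\{x\in2\Delta_{n-1}\mid x_A\le1\}$;*
- *(e) $\{(x,z)\in2\Delta_{n-1}\times\mathbb R\mid 0\le z\le1-x_A\}$;*
- *(f) $\operatorname{Cayley}^1(\Delta_m,\dots,\Delta_m,3\Delta_m)$, with $m=\frac{n+3}2$ and $\frac{n-3}2\ge1$ copies of $\Delta_m$;*
- *(g) for $n=3$, one of the truncations of $3\Delta_3$ listed in Proposition 4.4.*

To prove Theorem 1.1 we compare the two codegrees.

**Theorem 1.3.** *Let $P$ be a smooth $n$-dimensional lattice polytope.*

1. *If $\operatorname{codeg}(P)\ge\frac{n+2}3$, then $\operatorname{codeg}(P)=\lceil\operatorname{codeg}_{\mathbb Q}(P)\rceil$. For every $n\ge11$ with $n\equiv2 \pmod 3$, this equality fails for some smooth polytope of codegree $\frac{n+1}3$.*
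2. *One always has $\operatorname{codeg}(P)-\operatorname{codeg}_{\mathbb Q}(P)<2\sqrt n+1$. For infinitely many $n$, the difference can equal $\sqrt{(n+1)/12}$.*

The same method gives a sharp bound below the range of the classification. Recall that the *lattice width* of a convex body is the least length of its image under a nonzero integral linear form.

**Theorem 1.4.** *Let $w\ge2$ be an integer and let $P$ be a smooth $n$-dimensional lattice polytope of lattice width at least $w$. If $w\le3$ or $n\ge w^6$, then $\operatorname{codeg}(P)\le\lceil\frac{n+1}w\rceil$. Equality holds for $w\Delta_n$.*

The proofs in [DDP09] and [AM16] use the nef value morphism, which is a fibration only when $P$ is $\mathbb Q$-normal. We instead take a set of facets nearest to a point of $P^{(1/t)}$, as in [DHNP13], and work at a vertex of $P$ where the sum of their distance functions is smallest. This choice adapts the argument of Casagrande [Cas06] and the special facets of Øbro [Øb08] for Fano polytopes. When $n\le 3t+1$, all but at most three of the chosen facets pass through that vertex.

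### 1.2 Organization of the paper

Section 2 collects elementary facts on smooth polytopes. Section 3 compares the codegree with the $\mathbb Q$-codegree. Section 4 contains the classification, the proof of Theorem 1.4, and the examples showing sharpness.

## 2. Preliminaries

**Notation.** From now on $P$ is a smooth $n$-dimensional lattice polytope and $\mu=\operatorname{codeg}_{\mathbb Q}(P)$. We refer to facets by their indices. The primitive inner normal of $F_i$ is $u_i$. For a set $S$ of facets we put $d_S=\sum_{i\in S}d_i$. The set of the $n$ facets through a vertex $v$ is $\sigma(v)$.

### 2.1 Coordinates at a vertex

The functions $x_i=d_i$, $i\in\sigma(v)$, are lattice coordinates, which we call the *coordinates at $v$*. In them $v=0$, and $P$ contains the unit vectors $e_i$. For $a\notin\sigma(v)$ write
$$d_a=h_a-\sum_{i\in\sigma(v)}c_{ai}x_i,\qquad h_a=d_a(v)\ge1 .$$

**Lemma 2.1.** *For each $a$, some $c_{ai}$ is positive. One has $c_{ai}\le h_a$. If equality holds, then $h_a=1$ and $e_i$ is a vertex with $\sigma(e_i)=(\sigma(v)\setminus\{i\})\cup\{a\}$. In particular:*

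1. *if $h_a\le2$, then $c_{ai}\le1$ for all $i$;*
2. *for each $i$, at most one $a$ has $h_a=c_{ai}=1$.*

*Proof.* The first assertion holds because $d_a$ vanishes somewhere on $P$. The inequality says that $d_a(e_i)\ge0$. If equality holds, $e_i$ lies on the $n$ listed facets, so it is a vertex and lies on no other facet. The normals of these facets have determinant $\pm c_{ai}$, so $c_{ai}=1$. ∎

Let $\varphi$ be an affine function with integer values on the lattice, and let $v$ be a vertex minimizing $\varphi$ on $P$. Then $\varphi=\varphi(v)+\sum\alpha_ix_i$ with integers $\alpha_i\ge0$. Consequently,
$$\varphi \text{ nonconstant and } \varphi\ge0\text{ on }P\quad\Longrightarrow\quad \varphi\ge 1/t \text{ on } P^{(1/t)}. \tag{1}$$

A facet $i$ is *tight* at a point $p\in P^{(1/t)}$ if $d_i(p)=1/t$. The next lemma also fixes notation that is used throughout.

**Lemma 2.2.** *Let $t>0$ be real, let $p\in P^{(1/t)}$, and let $S$ be a set of facets tight at $p$. Let $v$ be a vertex minimizing $d_S$, and work in the coordinates at $v$. Put*
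$$r=d_S(v),\qquad \xi=tp,\qquad T=S\setminus\sigma(v),\qquad J=\sigma(v)\setminus S .$$
*Then $r=\sum_{a\in T}h_a$, all $\xi_i\ge1$, and $\xi_i=1$ for $i\notin J$. The integers*
$$\alpha_i=1-\sum_{a\in T}c_{ai}\quad(i\in\sigma(v)\cap S),\qquad \alpha_j=-\sum_{a\in T}c_{aj}\quad (j\in J)$$
*are nonnegative, and*
$$|S|=tr+\sum_{i\in\sigma(v)}\alpha_i\xi_i. \tag{2}$$

*Proof.* We have $d_S=r+\sum\alpha_ix_i$, and $\alpha_i\ge0$ because $v$ is a minimum. Evaluating at $p$ gives (2). The other assertions follow from the definitions. ∎

### 2.2 Minimal relations and Cayley polytopes

**Lemma 2.3.** *Let $p\in P^{(1/\mu)}$. There is a minimal relation $\sum_{i\in S}\gamma_id_i=s$ among facets tight at $p$. It satisfies $|S|\le n+1$ and $\sum\gamma_i=s\mu$.*

*Proof.* The origin lies in the convex hull of the normals of the tight facets. Otherwise we could move $p$ away from all of them, contradicting the definition of $\mu$. A minimal subset with this property gives a minimal relation, by Carathéodory's theorem. Evaluate it at $p$. ∎

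Note that every proper subset of the normals in a minimal relation is linearly independent.

**Lemma 2.4.** *Suppose that $d_0+\dots+d_k=s$ and that every vertex lies on $k$ of the facets $F_0,\dots,F_k$. (The second condition is automatic if $s=1$.) Take the coordinates at a vertex not on $F_0$, with $d_1,\dots,d_k$ listed last. Then $P=\operatorname{Cayley}^s(P_0,\dots,P_k)$, where $P_j$ is the face $d_j=s$.*

*Proof.* Every vertex lies in some $P_j$. A nonempty $P_j$ is an intersection of $k$ facets, so it is smooth of dimension $n-k$. Take a vertex of $P_j$ and an index $l\ne j$. The edge at this vertex that leaves $F_l$ ends in $P_l$, and its two ends lie on the same $n-k$ facets other than $F_0,\dots,F_k$. So $P_j$ and $P_l$ have the same normal cone at these two vertices. Hence all the $P_j$ are nonempty and have the same normal fan. ∎

## 3. Codegree and $\mathbb Q$-codegree

### 3.1 A general bound

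**Proposition 3.1.** *If $t\ge\mu$ is an integer, then $\operatorname{codeg}(P)\le t+\lfloor\frac{n-1}t\rfloor$.*

*Proof.* Let $p$ be a vertex of $P^{(1/t)}$, and let $S$ be a set of $n$ tight facets with independent normals. Apply Lemma 2.2. Since $d_S$ is not constant, (2) gives $tr\le n-1$. At most $|J|=|T|\le r$ coordinates of $\xi$ are not integers. Rounding them up adds to $\xi$ a vector in $r\Delta_n\subset rP$. As $\xi$ is interior to $tP$, the result is an interior lattice point of $(t+r)P$. ∎

The choice $t=\lceil\max(\mu,\sqrt n)\rceil$ gives the inequality in Theorem 1.3(2).

### 3.2 Non-vanishing

When $n\le 3t+1$ we shall round $\xi$ without leaving the interior of $tP$. The following lemma reduces this to checking the facets near $v$.

**Lemma 3.2.** *Let $g$ be a sum of some of the coordinates at $v$, let $q$ be a positive integer, and let $z\in\mathbb R^n$ satisfy $g(z)\le q$. Suppose that $d_f(z)>0$ for every facet containing a vertex with $g<q$, and also for the facet with $d_f=q-g$, if there is one. Then $z$ is interior to $P$.*

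*Proof.* Suppose not. Choose an interior point $z_0$ with $g(z_0)<q$, and let $z'$ be the point where $[z_0,z]$ meets $\partial P$. Every facet $f$ through $z'$ has $d_f(z)\le0$, so $g\ge q$ on it. Hence $g(z')\ge q$, which forces $z'=z$ and $g(z)=q$.

For a small ball $U$ around $z$, the half-ball $U\cap\{g<q\}$ misses $\partial P$ and meets the interior of $P$, so it lies in $P$. The only supporting hyperplane at $z$ is then $\{g=q\}$. Thus $q-g$ is the distance function of a facet and vanishes at $z$, a contradiction. ∎

**Theorem 3.3.** *Let $t$ be a positive integer with $n\le3t+1$. If $P^{(1/t)}\neq\varnothing$, then $tP$ has an interior lattice point.*

*Proof.* Fix a vertex $p$ of $P^{(1/t)}$. Consider the pairs $(S,v)$, where $S$ is a set of $n$ facets tight at $p$ with independent normals and $v$ is a vertex of $P$. Choose a pair with $r=d_S(v)$ minimal and, subject to this, with $|S\cap\sigma(v)|$ maximal. We use the notation of Lemma 2.2.

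We may assume that $\xi$ is not a lattice point, so $1\le |J|=|T|\le r$. The integer matrix $M=(-c_{aj})_{a\in T,\,j\in J}$ is nonsingular and has column sums $\alpha_j$. Since the facets in $T$ are tight, $M\cdot(\xi_j)_{j\in J}$ is integral.

We claim that $r\le2$. Otherwise (2) forces $r=3$ and $\sum\alpha_i\xi_i=1$, because $d_S$ is not constant. Then $d_S=3+x_j$ for a tight facet $j$, so $u_j=\sum_{i\in S}u_i$. Replacing an element of $T$ by $j$ gives another set of $n$ tight facets with independent normals, with a smaller value at $v$. This contradicts the choice of $(S,v)$.

Put $q=3-r$ and $W=\sum\alpha_i\xi_i$. Then $W=n-rt$ is an integer and $W\le qt+1$. In each case below we choose a lattice point $\eta$ and a set $Z\subset\sigma(v)$ containing every $i$ with $\alpha_i=0$. We then put
$$g=\sum_{i\notin Z}x_i,\qquad \delta=g(\eta)-g(\xi),\qquad \varepsilon=W-g(\xi)=\sum_{i\in Z}\alpha_i\xi_i+\sum_{i\notin Z}(\alpha_i-1)\xi_i .$$
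All the terms in the last expression are nonnegative. We shall verify:

- **(A)** $d_f(\eta/t)>0$ whenever $F_f$ contains a vertex with $g<q$;
- **(B)** either $\delta<1\le\varepsilon$, or $\delta+1<\varepsilon$.

These conditions suffice. Indeed, $g(\eta)=W-\varepsilon+\delta$ is an integer. Under the second alternative of (B), $g(\eta)<qt$. Under the first, $g(\eta)\le qt$. If in that case $q-g$ is the distance function of a facet, then $g(\xi)\le qt-1$, so $g(\eta)<qt$. Hence Lemma 3.2 applies to $\eta/t$.

*Case 1: $T=\{a\}$ and $J=\{j\}$.* Here $h_a=r$. We have $\alpha_j=-c_{aj}\ge2$, because $\xi_j$ is not an integer. Let $Z=\{i\mid c_{ai}=1\}$, and obtain $\eta$ by rounding $\xi_j$ up. Then $\eta=\xi+\delta e_j$ with $0<\delta<1$, and $\varepsilon\ge(\alpha_j-1)\xi_j\ge1$. This is (B).

Condition (A) is clear for $f\in\sigma(v)$. For $f\notin\sigma(v)$ we have $t\,d_f(\eta/t)\ge1-\delta c_{fj}$, so it is enough to show $c_{fj}\le1$. Let $G$ be the face $g=0$. On $G$ we have $\sum_{i\in Z}x_i\le r$.

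Suppose $r=1$. The vertices of $G$ are $0$ and the $e_i$, $i\in Z$. Let $F_f$ contain a vertex $v'$ with $g(v')\le1$. If $g(v')=1$, some edge at $v'$ decreases $g$, and this edge has lattice length one and ends in $G$. So in either case $G$ has a vertex $v''$ with $d_f(v'')\le1$.

Moreover $v''+e_j\in P$. This is clear if $v''=0$. If $v''=e_i$, the edge at $e_i$ leaving $F_j$ contains $e_j+(1+\alpha_j)e_i$, and $e_i+e_j$ lies between this point and $e_j$. Hence $0\le d_f(v''+e_j)\le1-c_{fj}$.

Suppose $r=2$, and let $F_f$ meet $G$. Then $F_f$ contains a vertex of the form $e_i$, $2e_i$ or $e_i+e_l$. In the last case it contains a side of the $2$-face spanned by $e_i$ and $e_l$, and the other end of that side lies on a coordinate axis. So $F_f$ always contains the far end of an edge at $v$ of lattice length at most $2$. Thus $h_f\le2$, and Lemma 2.1 gives $c_{fj}\le1$.

*Case 2: $T=\{a,b\}$ and $J=\{1,2\}$.* Here $h_a=h_b=1$ and $q=1$. By Lemma 2.1, $c_{ai}\le1$ and $c_{bi}\le1$, and they are not both equal to $1$.

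We have $\alpha_1,\alpha_2\ge1$. Indeed, if $\alpha_j=0$, the nonzero pair $(c_{aj},c_{bj})$ is $\pm(1,-1)$. Then $e_j$ is a vertex with $d_S(e_j)=r$ that lies on more facets of $S$ than $v$ does, contrary to our choice.

Let $Z=Z_a\cup Z_b$, where
$$Z_a=\{i\mid c_{ai}=1\},\qquad Z_b=\{l\mid c_{al}=0,\ c_{bl}=1\}.$$
This set contains every $i$ with $\alpha_i=0$. For $i\in Z_a$ put $\beta_i=-c_{bi}\ge0$. The face $G=P\cap\{g=0\}$ lies in the polytope
$$\Big\{x\in\mathbb R^Z_{\ge0}\ \Big|\ \sum_{i\in Z_a}x_i\le1,\ \ \sum_{l\in Z_b}x_l\le1+\sum_{i\in Z_a}\beta_ix_i\Big\},$$
whose vertices are $0$, $e_i$, $e_l$ and $e_i+(1+\beta_i)e_l$, for $i\in Z_a$ and $l\in Z_b$. All these points are in $P$: the last one is the first lattice point on the edge at $e_l$ leaving $F_i$. So they are the vertices of $G$. Each lies on $n$ facets from $\sigma(v)\cup\{a,b\}$, and hence no other facet meets $G$. Therefore (A) holds if all $\eta_i\ge1$ and the numbers $t\,d_a$ and $t\,d_b$ drop by less than $1$ on passing from $p$ to $\eta/t$.

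If some $c_{aj}$ or $c_{bj}$ with $j\in J$ equals $1$, rename the indices so that $c_{a1}=1$, before defining $Z$. There are three possibilities.

*(2a) $c_{a1}=c_{a2}=1$.* Then $\xi_1+\xi_2$ is an integer. We may assume $c_{b1}\le c_{b2}$. Round $\xi_1$ up and $\xi_2$ down. Then $d_a$ is unchanged and $d_b$ does not decrease, which gives (A). Also $\delta=0$ and $\varepsilon\ge\alpha_1\xi_1\ge1$.

*(2b) $c_{a1}=1$ and $c_{a2}\le0$.* Round both coordinates up. Since $c_{a2}\le0$ and $c_{b1}\le0$, each of $t\,d_a$ and $t\,d_b$ drops by less than $1$. Since $1\in Z$, we have $\delta<1$ and $\varepsilon\ge\alpha_1\xi_1\ge1$.

*(2c) $M$ has nonnegative entries.* Round both coordinates up. Then (A) holds, $\delta<2$, and
$$\varepsilon\ge(\alpha_1-1)\xi_1+(\alpha_2-1)\xi_2 .$$
As $\xi$ is not integral, $M$ is not a permutation matrix. So $\alpha_1+\alpha_2\ge3$ and $\varepsilon\ge1$. If one of $\xi_1,\xi_2$ is an integer, then $\delta<1$ and (B) holds.

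Otherwise no row of $M$ is a unit vector, so $\alpha_1+\alpha_2\ge4$. If $\alpha_1+\alpha_2\ge5$, then $\varepsilon\ge3>\delta+1$. If $\alpha_1+\alpha_2=4$, the rows of $M$ are two distinct vectors among $(2,0)$, $(1,1)$, $(0,2)$. Then $\xi_1,\xi_2\in\frac12+\mathbb Z$, so $\delta=1$ and $\varepsilon\ge 2\cdot\frac32>\delta+1$. This proves (B). ∎

If $\operatorname{codeg}(P)\ge\frac{n+2}3$ and $t=\operatorname{codeg}(P)-1\ge1$, the theorem gives $\mu>t$. This proves the equality in Theorem 1.3(1), the case of codegree one being trivial.

## 4. The classification

### 4.1 Main result

*Proof of Theorem 1.1.* We first show that each of (i)–(iv) forces $P^{(1/t)}=\varnothing$, and hence $\operatorname{codeg}(P)>t$. Suppose that $p\in P^{(1/t)}$.

In cases (i) and (ii), let $y_0,\dots,y_k$ be the barycentric coordinates on $\Delta_k$. By (1), the numbers $ty_j(p)$ are at least $1$, and their sum is $t$. This excludes (i). In case (ii) there are also nonconstant integral affine functions $x_0,\dots,x_m$, nonnegative on $P$, with $\sum x_l=\sum s_jy_j$. Then
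$$m+1\le\sum s_j\,ty_j(p)\le\sum s_j+(t-k-1)s_k,$$
a contradiction. In cases (iii) and (iv) the coefficients of the relation add up to more than $st$, and evaluating at $p$ gives a contradiction.

Conversely, suppose that $\operatorname{codeg}(P)>t$. By Theorem 3.3, $\mu>t$. Take $p$ and $\sum_{i\in S}\gamma_id_i=s$ as in Lemma 2.3, and apply Lemma 2.2 with $\mu$ in place of $t$:
$$3t+2\ \ge\ n+1\ \ge\ |S|=\mu r+\sum\alpha_i\xi_i. \tag{3}$$
The normals in $S$ are dependent, so $T\ne\varnothing$. Put $\gamma_j=0$ for $j\in J$. In the coordinates at $v$, the relation says
$$\sum_{a\in T}\gamma_ac_{ai}=\gamma_i\quad(i\in\sigma(v)),\qquad \sum_{a\in T}\gamma_ah_a=s. \tag{4}$$

*Case 1: $d_S$ is constant.* Then $d_S=r$ is a minimal relation, and $|S|=\mu r>tr$. If $r=1$, Lemma 2.4 gives (i). If $r\in\{2,3\}$, we have (iii). If $r\ge4$, then (3) forces $t=1$, $r=4$ and $|S|=n+1=5$. This is (iv) with $l=0$.

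From now on $d_S$ is not constant. Then $\mu r\le3t+1$, so $r\le3$. The $\gamma_a$, $a\in T$, are not all equal. Indeed, if they were all $1$, then (4) would give $\gamma_i=1-\alpha_i$ for $i\in S\cap\sigma(v)$. All $\gamma_i$, $i\in S$, would then be $1$, and $d_S$ would be constant. Hence $|T|\ge2$. So $h_a\le2$ and $c_{ai}\le1$ for all $a\in T$.

*Case 2: $r=2$.* Write $T=\{a,b\}$, with $h_a=h_b=1$ and $\gamma_a=1<\gamma_b$. From $c_{ai}+\gamma_bc_{bi}=\gamma_i\ge0$ we get $c_{bi}\in\{0,1\}$. Let $y_0=d_b$, and let $y_1,\dots,y_k$ be the coordinates with $c_{bi}=1$. Then $k\ge1$ and $\sum y_j=1$. By Lemma 2.4, $P=\operatorname{Cayley}^1(P_0,\dots,P_k)$. If $k\ge t$ we have (i), so assume $k<t$.

If $c_{bi}=0$, then $c_{ai}=\gamma_i\in\{0,1\}$. If $c_{bi}=1$, then $c_{ai}\le0$ by Lemma 2.1. Let $x_0=d_a$, and let $x_1,\dots,x_m$ be the coordinates with $c_{ai}=1$. Then $m\geq 1$, these $m+1$ facets belong to $S$, and
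$$x_0+\dots+x_m=s_0y_0+\dots+s_ky_k. \tag{5}$$
Here $s_0=1$, and $s_j=1-c_{ai}=1+\gamma_b-\gamma_i\ge1$ when $y_j$ is the coordinate of index $i$.

The facets $y_j=0$ have dependent normals and do not include $F_a$. By minimality, they do not all belong to $S$. Order them so that the $s_j$ increase. Then the integer $s_k=1+\gamma_b$ is at least $3$, and every facet $y_j=0$ with $s_j<s_k$ belongs to $S$. Evaluating (5) at $p$ gives
$$m+1=\sum s_j+(\mu-k-1)s_k>\sum s_j+(t-k-1)s_k .$$

On $P_j$ we have $x_0+\dots+x_m=s_j$. Each vertex of $P_0$ lies on $m$ of the facets $x_l=0$, since $s_0=1$. The same holds for $P_j$, which has the same normal fan. The coordinates at $v$ other than the $y_j$ are the coordinates at a vertex of each $P_j$. So Lemma 2.4 gives $P_j=\operatorname{Cayley}^{s_j}(P_{j0},\dots,P_{jm})$ in these common coordinates. This is (ii).

*Case 3: $r=3$.* By (3),
$$1\le\sum\alpha_i\xi_i=|S|-3\mu<|S|-3t\le2.$$
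Hence $|S|=n+1=3t+2$, $\ \mu\le t+\frac13$, and $d_S=3+x_j$ for some $j$. We have $j\notin S$, since otherwise the normals in $S\setminus\{j\}$ would be dependent. Also $|J|=|T|-1$.

Consider the columns $(c_{ai})_{a\in T}$. Their entries are at most $1$, and if $|T|=3$ at most one entry of each column equals $1$. For $i\in S\cap\sigma(v)$ the column has sum $1$, so it is a unit vector. By (4), $\gamma_i$ is then one of the $\gamma_a$. For $i\in J$ the column is orthogonal to $(\gamma_a)_{a\in T}$, and it is nonzero because the normals in $S$ span $\mathbb R^n$.

If $|T|=2$, column $j$ has sum $-1$, so it is $(1,-2)$ up to order. If $|T|=3$, column $j$ is $(1,-2,0)$ or $(1,-1,-1)$ up to order, and the other column indexed by $J$ is $(1,-1,0)$ up to order. In every case we can rescale the relation so that $\{\gamma_a\mid a\in T\}=\{1,2\}$.

Then $\gamma_i\in\{1,2\}$ for all $i\in S$, and $s\in\{4,5\}$ by (4). Let $l$ be the number of coefficients equal to $2$. The integer $n+1+l=s\mu$ lies in $(st,\,st+\frac53]$, so it equals $st+1$. This is (iv). ∎

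Both relations in (iv) occur. For $s=4$, take $\operatorname{Cayley}^1(2\Delta_m,\dots,2\Delta_m,4\Delta_m)$ with $t$ factors and $m=2t+2$. For $s=5$, take $\operatorname{Cayley}^2(\Delta_m,\dots,\Delta_m,5\Delta_m)$ with $2t$ factors and $m=t+2$.

### 4.2 Relations of degree two and three

In this subsection $d_0+\dots+d_k=s$ is a minimal relation with $s\in\{2,3\}$, and $m=n-k$.

**Lemma 4.1.** *In suitable lattice coordinates, $P\subset s\Delta_k\times\mathbb R^m$ and $d_i=x_i$ for $0\le i\le k$.*

*Proof.* It suffices to show that $k$ of the normals $u_0,\dots,u_k$ are part of a lattice basis. Choose a vertex on as many of $F_0,\dots,F_k$ as possible, and let $G$ be the intersection of those facets. If there are $k$ of them, we are done.

Otherwise at least two of the $d_i$ remain. They are nonconstant on $G$ by minimality, and positive at all vertices of $G$ by our choice. Since their sum is $s\le3$, exactly two remain, and they take the values $1$ and $2$. Either of the two normals is therefore primitive modulo the $k-1$ normals defining $G$. ∎

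Call the facets other than $F_0,\dots,F_k$ *extra*, and let $\mathbf e_0,\dots,\mathbf e_k$ be the standard basis of $\mathbb R^{k+1}$. A vertex at which exactly $\nu$ of the $x_i$ are nonzero lies on $m+\nu-1$ extra facets.

**Lemma 4.2.** *Let $v$ be a vertex lying over $(s-1)\mathbf e_i+\mathbf e_j$, with $i\ne j$. There is a set $A$, containing $j$ but not $i$, such that*
$$x_A-1=\sum_f\epsilon_fd_f. \tag{6}$$
*Here $f$ runs over the extra facets through $v$, and the $\epsilon_f\in\{0,\pm1\}$ are not all zero.*

*Proof.* In the coordinates at $v$ write
$$x_j=1+\sum\epsilon_fd_f-\sum_{l\ne i,j}c_lx_l,\qquad x_i=(s-1)-\sum\epsilon_fd_f-\sum_{l\ne i,j}(1-c_l)x_l .$$
Lemma 2.1 gives $|\epsilon_f|\le1$ and $c_l\in\{0,1\}$. Take $A=\{j\}\cup\{l\mid c_l=1\}$. Some $\epsilon_f$ is nonzero because $x_A$ is not constant. ∎

For $s=2$, we call the intersection of the $m+1$ extra facets through such a vertex a *crease*.

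**Proposition 4.3.** *Let $s=2$.*

1. *A crease projects isomorphically onto $\{x\in2\Delta_k\mid x_A=1\}\simeq\Delta_{|A|-1}\times\Delta_{k-|A|}$, and it meets no further extra facet. Distinct creases are disjoint. If there are no creases, then $P\simeq\operatorname{Cayley}^2(P_0,\dots,P_k)$.*
2. *If $k=n$, then $P$ has the form (b) of Corollary 1.2. If $k=n-1$, it has one of the forms (c), (d), (e). All polytopes of these four forms are smooth.*

*Proof.* (1) The $x_l$, $l\ne i,j$, are lattice coordinates both on the affine hull of the crease and on $\{x_A=1\}$. At every lattice point of $2\Delta_k\cap\{x_A=1\}$ exactly two coordinates are nonzero. So the vertices of the crease lie on no further extra facet, and the crease is cut out of its affine hull by the inequalities $x_l\ge0$ alone. The last assertion follows from Lemma 2.4.

(2) The images of any two creases meet, because for nonempty proper subsets $A$ and $B$ some pair $\{i,j\}$ is separated by both. Note also that replacing $A$ by its complement changes the sign of $x_A-1$.

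If $m=0$, every extra facet is a crease, so there is at most one. This gives (b).

Let $m=1$, and let $z$ be the last coordinate. Call an extra facet *lower*, *upper* or *vertical* according as the coefficient of $z$ in $d_f$ is positive, negative or zero. Two extra facets that meet do so in a crease. A nonvertical facet projects injectively, so it contains at most one crease. Its image is therefore $2\Delta_k$ or a *half* $\{x_A\le1\}$. In both cases it has a vertex over some $2\mathbf e_i$, so its $z$-coefficient is $\pm1$.

Suppose that a lower facet $f$ meets an upper facet $f'$. Then (6) reads $d_f+d_{f'}=1-x_A$, and both facets project onto this half. Taking $d_f$ as the last coordinate gives (e).

Suppose that there is a vertical facet. It meets a lower and an upper facet, and by (6) its distance function is $1-x_A$. These two facets project onto the half $\{x_A\le1\}$. They are disjoint, since each has only one crease. This gives (d).

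In the remaining case, lower facets meet no extra facets except lower ones. So the lower boundary is either a single facet over $2\Delta_k$, or two facets over complementary halves with $d_f-d_{f'}=x_A-1$. The same holds for the upper boundary, and the two boundaries are disjoint. This gives (c).

Conversely, a vertex of one of these polytopes lies over some $2\mathbf e_i$, or over a point $\mathbf e_i+\mathbf e_j$ where a relation (6) holds. In both cases the defining functions that vanish there are lattice coordinates. ∎

**Proposition 4.4.** *Let $s=3$ and $k=n$. Then $P$ is cut out of $3\Delta_n$ by one of the following systems, in which all sets are nonempty and proper:*

1. *$x_{B_1}\le2,\dots,x_{B_r}\le2$, where $r\ge0$ and the $B_i$ are pairwise disjoint;*
2. *$x_A\le1$;*
3. *$\epsilon(x_A-1)\ge0$ and $\epsilon'(x_{A'}-1)\ge0$, where $\epsilon,\epsilon'\in\{\pm1\}$ and $A,A'$ are disjoint with $A\cup A'$ proper.*

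*All these polytopes are smooth.*

*Proof.* Let $f$ be an extra facet. A vertex $\mathbf e_i+\mathbf e_j+\mathbf e_l$ of $F_f$ with distinct indices lies on one more extra facet. The edge leaving that facet ends at a vertex of $F_f$ with two nonzero coordinates. So $F_f$ always has such a vertex, and Lemma 4.2 gives $d_f=\pm(x_A-1)$.

Suppose that no two extra facets meet. Then each is a whole section $\{x_A=1\}$ of $3\Delta_n$. Two such sections are disjoint only if $A\cup A'$ is the full index set, and then $x_{A'}\ge2$ on the first. Hence, if there are at least two extra facets, they are given by inequalities $x_A\ge1$ in which the complements of the sets $A$ are pairwise disjoint. We obtain (1) or (2).

Suppose that two extra facets, with sets $A$ and $A'$, meet. A common vertex has the form $v=\mathbf e_i+\mathbf e_j+\mathbf e_l$. By independence of the normals at $v$, we may assume that $A$ and $A'$ meet $\{i,j,l\}$ in $\{i\}$ and $\{j\}$ respectively. If $h\in A\cap A'$, the first lattice point on the edge leaving $x_h=0$ would have $x_i=x_j=0$, and would lie on $n+1$ facets. So $A\cap A'=\varnothing$, and the two facets define a polytope $P'\supset P$ as in (3).

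The vertices of $P'$ on both new hyperplanes are those of a product of three unimodular simplices containing $v$. A vertex on exactly one of them has the form $2\mathbf e_h+\mathbf e_{h'}$, and an edge of lattice length one joins it to that product. A vertex on neither has the form $3\mathbf e_h$, and such an edge joins it to a vertex of the second kind. If a vertex of $P'$ lies in $P$, it is a vertex of $P$ with the same edge directions, so the edges of $P'$ of length one at that vertex lie in $P$. Starting from $v$, we conclude that $P=P'$.

In all three families the vertices are of the three kinds just listed, and the defining functions that vanish at each are lattice coordinates. ∎

*Proof of Corollary 1.2.* Put $t=\lfloor n/2\rfloor$. The condition is $\operatorname{codeg}(P)>t$, and $n\le2t+1\le3t$. Apply Theorem 1.1. Case (iv) does not occur, and (i) is (a). In case (ii),
$$2t+1\ge n\ge k+m\ge 2k+(t-k)s_k=2t+(t-k)(s_k-2)\ge2t+1 .$$
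So equality holds throughout. Thus $k=t-1$, $s_k=3$, all other $s_j$ equal $1$, and $n=k+m$. This is (f).

In case (iii) with $s=2$, either $k=n$, or $n$ is odd and $k=n-1$. Proposition 4.3 gives (b)–(e). In case (iii) with $s=3$, we have $n=k=3$, which gives (g).

Conversely, (a) and (f) satisfy (i) and (ii) of Theorem 1.1. On each of the other polytopes, more than $st$ of the functions $x_i$ add up to $s\in\{2,3\}$. So $P^{(1/t)}=\varnothing$ by (1). ∎

### 4.3 Polytopes of larger width

We use the flatness theorem in the following form [Bar02, Section VII.8]: a convex body in $\mathbb R^m$ of lattice width greater than $m^{5/2}$ has an interior lattice point.

*Proof of Theorem 1.4.* Put $t=\lceil\frac{n+1}w\rceil$, so that $n<tw$. Suppose that $w\le3$ and $\operatorname{codeg}(P)>t$. Then Theorem 1.1 leaves only (i), (ii), and (iii) with $s<w$. Each gives lattice width less than $w$, a contradiction.

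Now let $n\ge w^6$. Then $t>w^5\ge w(w+1)$, so $tw\le(w+1)(t-w)$. If $\mu\le t-w$, Proposition 3.1 gives $\operatorname{codeg}(P)\le(t-w)+w=t$.

Suppose that $\mu>t-w$. Take the relation of Lemma 2.3, with $S=\{0,\dots,k\}$ and $\gamma_0=1=\max\gamma_i$. By (2), $r\le(n+1)/\mu<w+1$, and so $s\le r\le w$. By the width assumption, $d_0\ge w$ at some vertex $v'$. Hence $s=w$, and $d_1,\dots,d_k$ vanish at $v'$. Their normals are then part of a lattice basis, so the $\gamma_i$ are integers and all equal $1$.

Thus $P\subset w\Delta_k\times\mathbb R^m$. Since $k+1=w\mu>n+1-w^2$, we have $m<w^2$. Each $d_i$, $i\in S$, attains the value $w$, so the face $P_i=\{d_i=w\}$ is an $m$-dimensional lattice polytope.

As $k+1\le tw$, there are positive integers $x_0,\dots,x_k$ with sum $tw$. The Minkowski sum $\sum\frac{x_i}wP_i$ lies in the fiber of $tP$ over the lattice point $x$. Its relative interior is interior to $tP$, because the $P_i$ together span $\mathbb R^n$ affinely. If $m=0$, it is a lattice point. Otherwise its lattice width is at least $t>m^{5/2}$, so its relative interior contains a lattice point. Hence $\operatorname{codeg}(P)\le t$. ∎

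With the linear flatness bound $2m$ of [WX26], the same proof works for $n\ge2w^3$. We do not know whether the restriction on $n$ can be removed altogether.

### 4.4 Can the range be enlarged?

The following example completes the proof of Theorem 1.3.

**Example 4.5.** Let $r\ge2$ and $q\ge0$ be integers, and put $m=3r+q-1$. For $1\le j\le r$, let $P_j$ be the product $(\Delta_m)^r$ with its $j$-th factor replaced by $(r+1)\Delta_m$. For $r<j\le r+q$, let $P_j=(\Delta_m)^r$. These polytopes are smooth and have the same normal fan. So $P=\operatorname{Cayley}^1(P_1,\dots,P_{r+q})$ is smooth (see [Mon13, Section 4.1]), and its dimension is
$$n=3r^2+(r+1)q-1 .$$

In terms of the distances to its facets, $tP$ is the set of nonnegative solutions of
$$y_1+\dots+y_{r+q}=t,\qquad x_{j0}+\dots+x_{jm}=t+ry_j\quad(1\le j\le r).$$
Write $t=q+t'$. A solution with all coordinates at least $1$ requires $t'\ge r$. When this holds, the largest possible value of $\min_{j\le r}y_j$ is $t'/r$ over the reals and $\lfloor t'/r\rfloor$ over the integers. The remaining condition is $t+ry_j\ge 3r+q$ for $j\le r$. So a real solution exists exactly when $2t'\ge3r$, and an integral one exactly when $t'+r\lfloor t'/r\rfloor\ge3r$. Therefore
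$$\operatorname{codeg}_{\mathbb Q}(P)=q+\tfrac{3r}2,\qquad\operatorname{codeg}(P)=q+2r .$$

For $q=0$, the difference is $r/2=\sqrt{(n+1)/12}$.

For $r=2$ and $t=q+3$, we get $n=3t+2$, $\operatorname{codeg}_{\mathbb Q}(P)=t$ and $\operatorname{codeg}(P)=t+1=\frac{n+1}3$. Since $P^{(1/t)}\ne\varnothing$, this polytope satisfies none of the conditions of Theorem 1.1. Hence Theorems 1.1 and 3.3 both fail in dimension $3t+2$, for every $t\ge3$.

## Bibliography

[AM16] C. Araujo, D. Monsôres, *On smooth lattice polytopes with small degree*, Comm. Algebra 44 (2016); arXiv:1302.1413.

[Bar02] A. Barvinok, *A Course in Convexity*, Graduate Studies in Mathematics 54, AMS, 2002.

[BN07] V. Batyrev, B. Nill, *Multiples of lattice polytopes without interior lattice points*, Mosc. Math. J. 7 (2007), 195–207.

[Cas06] C. Casagrande, *The number of vertices of a Fano polytope*, Ann. Inst. Fourier 56 (2006); arXiv:math/0411073.

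[DDP09] A. Dickenstein, S. Di Rocco, R. Piene, *Classifying smooth lattice polytopes via toric fibrations*, Adv. Math. 222 (2009), 240–254.

[DHNP13] S. Di Rocco, C. Haase, B. Nill, A. Paffenholz, *Polyhedral adjunction theory*, Algebra Number Theory 7 (2013); arXiv:1105.2415.

[DN10] A. Dickenstein, B. Nill, *A simple combinatorial criterion for projective toric manifolds with dual defect*, Math. Res. Lett. 17 (2010), 435–448.

[HK26] J. Hofscheier, V. Kurylenko, *A proof of the Cayley lattice polytope conjecture*, arXiv:2612.28834.

[HNP09] C. Haase, B. Nill, S. Payne, *Cayley decompositions of lattice polytopes and upper bounds for $h^\ast$-polynomials*, J. Reine Angew. Math. 637 (2009), 207–216.

[LN15] B. Lorenz, B. Nill, *On smooth Gorenstein polytopes*, Tohoku Math. J. 67 (2015); arXiv:1303.2138.

[Mon13] D. Monsôres, *Toric birational geometry and applications to lattice polytopes*, Ph.D. thesis; arXiv:1307.1449.

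[Øb08] M. Øbro, *Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices*, Manuscripta Math. 125 (2008); arXiv:math/0703416.

[Og07] S. Ogata, *Projective normality of nonsingular toric varieties of dimension three*, arXiv:0712.0444.

[WX26] J. Wang, F. Xue, *The flatness and subspace flatness conjectures*, arXiv:2612.28987.
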